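\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks

\usepackage{amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\def\block{\operatorname{bl}}
\def\face{\operatorname{fa}}
\def\aut{\operatorname{aut}}
\def\tr{\operatorname{tr}}
\def\coef#1{\left\langle#1\right\rangle}
\def\Sch{\mathcal{S}}
\def\EE{\mathbb{E}}
\def\be{\mathbf{e}}

\title{The Enumeration of Set Partitions by Genus and Block Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

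\begin{document}

\begin{abstract}
We count the partitions of $\{1,2,\ldots,n\}$ with prescribed block sizes and prescribed genus. For every genus, we express their generating function through the series that governs non-crossing partitions; such a formula was known only up to genus~$2$. From it we derive an asymptotic formula which is uniform in the block sizes and allows the genus to grow. We also obtain closed formulae for partitions with one face and for partitions with three blocks.
\end{abstract}

\maketitle

\section{Introduction}

In 1972, Kreweras~\cite{kreweras} determined the number of non-crossing partitions with given block sizes. In the same year, Walsh and Lehman~\cite{walsh} counted partitions into pairs according to the genus of the surface needed to draw them without crossings, a count made famous by Harer and Zagier~\cite{harer}. Both results are special cases of one problem: count set partitions by block sizes and genus simultaneously.

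We regard a partition $\pi$ of $[n]\defs\{1,2,\ldots,n\}$ as the permutation whose cycles are the blocks, each written in increasing order. Let $\gamma_{n}\defs(1\;2\;\ldots\;n)$. The cycles of $\pi^{-1}\gamma_{n}$ are the \defn{faces} of $\pi$. If $\pi$ has $\block(\pi)$ blocks and $\face(\pi)$ faces, then its \defn{genus} $g$ is given by
\begin{equation}\label{eq:genus}
	n+1-2g=\block(\pi)+\face(\pi).
\end{equation}
The partitions of genus $0$ are the non-crossing ones. For positive integers $\lambda_{1},\ldots,\lambda_{k}$ with sum $n$, let $N_{g}(\lambda)$ be the number of partitions of $[n]$ of genus $g$ with these block sizes. Let $\aut(\lambda)$ be the product of the factorials of the multiplicities in $\lambda$. Kreweras' formula reads
\begin{equation}\label{eq:kreweras}
	N_{0}(\lambda)=\frac{n!}{\aut(\lambda)\,(n-k+1)!}.
\end{equation}

For permutations in place of partitions, the problem was solved by Goupil and Schaeffer~\cite{goupil}. The requirement that all cycles be increasing is not invariant under conjugation, and progress on partitions has been slow. Cori and Hetyei~\cite{cori1,cori2} counted partitions of genus $1$ and $2$ by their number of blocks, and showed that every genus reduces to finitely many primitive partitions. Zuber~\cite{zuber} restored the block sizes in genus $1$ and $2$ by ``dressing'' these primitive partitions. Hock~\cite{hock} brought Zuber's two formulae into a compact form, and gave a formula of a similar kind in every genus for permutations. Coquereaux and Zuber~\cite{coquereaux} found $N_{g}(\lambda)$ for two blocks, and collected partial results for three blocks and for blocks of equal size. They point out that both the listing and the dressing of primitive partitions are obstacles from genus $3$ on. Kirillov and Kostov~\cite{kirillov} recently recorded the general problem as open.

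Our approach is the one that Krattenthaler and M\"uhle~\cite{km} used for parabolic non-crossing partitions. One introduces a variable for each block size, singles out some blocks, fills the remaining gaps with non-crossing partitions, and removes the generating function of the latter by Lagrange Inversion. In \cite{km}, the distinguished blocks are those containing $1,2,\ldots,t$. Here they are the blocks that carry the topology, which we locate with the scheme decomposition of Chapuy, Marcus and Schaeffer~\cite{cms}.

Let $x_{1},x_{2},\ldots$ be variables, and let the \defn{weight} $w(\pi)$ be the product of $x_{\lvert b\rvert}$ over the blocks $b$ of $\pi$. Writing $\lvert\pi\rvert$ for the size of the ground set, we put
\begin{displaymath}
	W_{g}(u)\defs\sum_{\pi\text{ of genus }g}w(\pi)\,u^{-\lvert\pi\rvert-1}
	\qquad\text{and}\qquad
	X(y)\defs\frac{1}{y}+\sum_{i=1}^{\infty}x_{i}y^{i-1}.
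\end{displaymath}
A \defn{scheme} is a partition $\alpha$ of a set $[2e]$ into $e=e(\alpha)$ pairs such that every cycle $v$ of $\gamma_{2e}\alpha$ has length $d(v)\geq 3$. We call such a cycle \defn{ordered} if it is increasing when read from its smallest element. The set $\Sch_{g}$ of schemes of genus $g$ is finite. Our main result is the following.

\begin{theorem}\label{thm:main}
	For every $g\geq 1$ we have $W_{g}\bigl(X(y)\bigr)=-\Psi_{g}'(y)/X'(y)$, where
	\begin{equation}\label{eq:main}
		\Psi_{g}(y)\defs\sum_{\alpha\in\Sch_{g}}\frac{1}{2e(\alpha)}\left(\frac{-1}{X'(y)}\right)^{e(\alpha)}
		\prod_{v\text{ ordered}}\frac{X^{(d(v)-1)}(y)}{(d(v)-1)!}
		\prod_{v\text{ not ordered}}\frac{(-1)^{d(v)-1}}{y^{d(v)}},
	\end{equation}
	and the products run over the cycles of $\gamma_{2e(\alpha)}\alpha$.
\end{theorem}

Thus the dressing is carried out once for all genera, and it depends on a single feature of a partition into pairs. The number of terms in \eqref{eq:main} grows quickly with $g$, and we do not claim a closed form for the sum.

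After the preliminaries in Section~\ref{sec:prelim}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:exact}. Along the way we obtain a subtraction-free formula for $N_{g}(\lambda)$, see Theorem~\ref{thm:numbers}. Enough is known about schemes to evaluate this formula asymptotically. In Section~\ref{sec:asymptotic} we show that
\begin{displaymath}
	\frac{N_{g}(\lambda)}{N_{0}(\lambda)}\sim\frac{1}{g!}\left(\frac{(n-k)^{4}}{6\sum_{i}\lambda_{i}(\lambda_{i}-1)}\right)^{g}
	\qquad\text{whenever}\qquad
	\frac{g^{3}\max_{i}\lambda_{i}^{2}}{\sum_{i}\lambda_{i}(\lambda_{i}-1)}\to 0,
\end{displaymath}
see Theorem~\ref{thm:asymptotic}. Section~\ref{sec:closed} treats two families by a different method. It gives closed formulae for all partitions with one face (Theorem~\ref{thm:one_face}) and for all partitions with three blocks (Theorem~\ref{thm:three}).

\section{Preliminaries}\label{sec:prelim}

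\subsection{Set partitions and gluings}

A \defn{gluing} with $e$ edges is a partition $\alpha$ of $[2e]$ into pairs. We think of $1,2,\ldots,2e$ as the consecutive directed \defn{sides} of a polygon, and identify the sides $i$ and $\alpha(i)$ with opposite directions. This produces a graph on a closed orientable surface whose complement is a single disc, also known as a rooted unicellular map. The sides which begin at a given \defn{vertex} form a cycle $v$ of $\gamma_{2e}\alpha$, and the length $d(v)$ of this cycle is the \defn{degree} of the vertex. By \eqref{eq:genus}, a gluing of genus $g$ has $e+1-2g$ vertices. Schemes are the gluings in which all degrees are at least $3$.

Labels of sides are read modulo $2e$. \defn{Re-rooting} a gluing means shifting the labels cyclically; this does not change which vertices are ordered. Contracting an edge that is not a loop amounts to deleting its two sides from the polygon. This preserves the genus, and it preserves the cycles of all vertices other than the two ends of the edge.

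The following encoding is classical; see for instance \cite{cori2}.

\begin{lemma}\label{lem:encoding}
	The partitions of $[n]$ of genus $g$ are in bijection with the gluings of genus $g$ with $n$ edges whose vertices are properly coloured black and white, such that side $1$ begins at a black vertex and all black vertices are ordered. Blocks of size $i$ correspond to black vertices of degree $i$.
\end{lemma}
\begin{proof}
	A proper colouring exists if and only if $\alpha$ pairs odd sides with even sides, and then the odd sides begin at the black vertices. Such gluings correspond to permutations $\pi$ of $[n]$ via $\alpha(2i-1)=2\pi(i)-2$. The permutation $\gamma_{2n}\alpha$ sends $2i-1$ to $2\pi(i)-1$ and $2i$ to $2\pi^{-1}\gamma_{n}(i)$. Hence the black vertices are the cycles of $\pi$, and the white vertices are the cycles of $\pi^{-1}\gamma_{n}$.
\end{proof}

A scheme is \defn{cubic} if all degrees equal $3$. The number of cubic schemes of genus $g$ is
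\begin{equation}\label{eq:cubic}
	c_{g}\defs\frac{2\,(6g-3)!}{12^{g}\,g!\,(3g-2)!},
\end{equation}
see \cite{walsh,chapuy1}. The next lemma is a form of Chapuy's trisection lemma~\cite{chapuy2}.

\begin{lemma}\label{lem:trisection}
	Let $\alpha$ be a scheme of genus $g\geq 1$ with $e$ edges. Then $2g\leq e\leq 6g-3$, and
	\begin{displaymath}
		\sum_{v}\bigl(d(v)-3\bigr)=6g-3-e,\qquad\sum_{v\text{ ordered}}\bigl(d(v)-2\bigr)\leq 2g-2.
	\end{displaymath}
	A cubic scheme has exactly $2g-2$ ordered vertices.
\end{lemma}
\begin{proof}
	There are $e+1-2g\geq 1$ vertices, and their degrees add up to $2e$. This gives the bounds on $e$, the first sum, and $\sum_{v}(d(v)-2)=4g-2$.

	Call $i$ a descent if $\gamma_{2e}\alpha(i)\leq i$. This happens precisely when $\alpha(i)<i$ or $\alpha(i)=2e$, so there are $e+1$ descents, which is $2g$ more than the number of vertices. An ordered vertex contains one descent, and any other vertex contains between $2$ and $d(v)-1$ descents. Hence the sum of $d(v)-2$ over the vertices that are not ordered is at least $2g$, with equality in the cubic case.
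\end{proof}

\subsection{Weighted generating functions and Lagrange Inversion}

Let $C(z)$ be the sum of $w(\pi)z^{\lvert\pi\rvert}$ over all non-crossing partitions, including the empty one, and let $\varphi(y)\defs yX(y)$. Decomposing at the block of $1$ gives $C(z)=\varphi\bigl(zC(z)\bigr)$, see \cite[Section~2.2]{km}. In other words, $f(z)\defs zC(z)$ is the compositional inverse of $1/X(y)$. For $d\geq 2$, we set
\begin{equation}\label{eq:Y}
	Y_{d}(y)\defs\sum_{i=d}^{\infty}\binom{i-1}{d-1}x_{i}y^{i}=\frac{y^{d}X^{(d-1)}(y)}{(d-1)!}-(-1)^{d-1}.
\end{equation}
In particular, $1-Y_{2}=-y^{2}X'=\varphi-y\varphi'$. We write $\coef{z^{n}}$ for coefficient extraction. The Lagrange Inversion formula \cite[Theorem~2.1.1]{gessel} then takes the following form.

\begin{lemma}\label{lem:lagrange}
	For every formal power series $H$ and every $n\geq 1$, we have
	\begin{displaymath}
		\coef{z^{n}}H\bigl(f(z)\bigr)=\coef{y^{n}}H(y)\bigl(1-Y_{2}(y)\bigr)\varphi(y)^{n-1}.
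	\end{displaymath}
\end{lemma}

\section{Enumeration by block structure in arbitrary genus}\label{sec:exact}

The proof of Theorem~\ref{thm:main} has two steps. We first derive a generating function with positive terms, from which we read off $N_{g}(\lambda)$. A cancellation argument then turns it into \eqref{eq:main}. The first step is possible because being ordered is insensitive to the operations that lead from a gluing to a scheme.

\begin{lemma}\label{lem:reduction}
	In a gluing with at least two edges, let $u$ be a vertex of degree $1$ or $2$ which is adjacent to a vertex $v\neq u$. Then $u$ is ordered. If we merge $u$ into $v$ by contracting an edge between them, then each remaining vertex is ordered after the contraction if and only if it was ordered before.
\end{lemma}
\begin{proof}
	Cycles of length at most $2$ are ordered, and only the cycle of $v$ changes. Let $i$ be the side of the contracted edge that begins at $v$. The side $i+1$ begins at $u$, so it does not belong to $v$.

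	If $d(u)=1$, then $\alpha(i)=i+1$, and $i$ is followed by $i+2$ in the cycle of $v$. The contraction removes $i$ from this cycle. If $d(u)=2$, then $\alpha(i+1)=\alpha(i)-1$, and the contraction replaces $i$ by $i+1$ in the cycle of $v$. Neither change affects whether the cycle agrees with the cyclic order of its elements.
\end{proof}

A \defn{coloured scheme} is a pair $(\alpha,B)$, where $\alpha$ is a scheme and $B$ is a set of ordered vertices of $\alpha$. The vertices in $B$ are black and the others are white; adjacent vertices may have the same colour. In sums over coloured schemes, we write $e=e(\alpha)$ and $b=\lvert B\rvert$, and we let $a$ be the number of edges with no end in $B$.

\begin{proposition}\label{prop:positive}
	For $g\geq 1$, we have
	\begin{equation}\label{eq:positive}
		\sum_{\pi\text{ of genus }g}w(\pi)\frac{z^{\lvert\pi\rvert}}{\lvert\pi\rvert}=\Phi_{g}\bigl(f(z)\bigr),
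		\qquad\text{where}\quad
		\Phi_{g}\defs\sum_{(\alpha,B)}\frac{1}{2e}\,\frac{Y_{2}^{a}}{(1-Y_{2})^{e}}\prod_{v\in B}Y_{d(v)},
	\end{equation}
	and the last sum is over all coloured schemes of genus $g$.
\end{proposition}
\begin{proof}
	Consider a properly coloured gluing of genus $g$ with $n$ edges. Removing vertices of degree $1$ as long as possible leaves its \defn{core}. The core is not a cycle, because $g\geq 1$. It therefore consists of branch vertices, of degree at least $3$, and of paths between them whose inner vertices have degree $2$. Replacing each path by one edge gives a scheme of genus $g$, up to the choice of a root.

	All these steps are contractions as in Lemma~\ref{lem:reduction}. Hence every vertex that disappears was ordered in the original gluing, and a branch vertex is ordered in the original gluing if and only if it is ordered in the scheme. So the condition of Lemma~\ref{lem:encoding} says precisely that the black vertices of the scheme are ordered.

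	Suppose that the scheme has $e$ edges. Then $2e$ sides of the gluing belong to the core and begin at a branch vertex; call them principal. Moreover, $n$ sides begin at a black vertex. We count gluings with one marked side of each kind, rooted at either mark. This shows that the left-hand side of \eqref{eq:positive} is the sum of $w\,z^{n}/(2e)$ over the gluings which are rooted at a principal side and whose black vertices are ordered. Each of these arises exactly once from a coloured scheme by subdividing the edges and then attaching plane trees in the corners.

	We first attach trees to a fixed core. By Lemma~\ref{lem:encoding} in genus $0$, what is attached in a corner of a white vertex amounts to a possibly empty non-crossing partition, and contributes $C(z)$. The core has as many white corners as edges. We may thus account for its edges and white corners by one factor $zC(z)=f(z)$ for the black end of each edge. Now let a black vertex have degree $d$ in the core and degree $i$ in the gluing. Its $i-d$ further edges can be distributed over its $d$ corners in $\binom{i-1}{d-1}$ ways. Each of them leads to a white vertex with one corner to be filled, and so also contributes $f(z)$. In total, this black vertex contributes $Y_{d}\bigl(f(z)\bigr)$, and white vertices contribute $1$.

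	It remains to subdivide the edges of the scheme into properly coloured paths. Each inner black vertex contributes $Y_{2}$. If an edge has a black end, then there is exactly one such path with $j$ inner black vertices for each $j\geq 0$. If it has no black end, then the same holds for each $j\geq 1$. Summing over $j$ gives the factors $1/(1-Y_{2})$ and $Y_{2}/(1-Y_{2})$, respectively.
\end{proof}

For a coloured scheme $(\alpha,B)$ and $j\geq 0$, define
\begin{displaymath}
	S_{B,j}(\lambda)\defs\sum_{\iota}\;\prod_{v\in B}\binom{\lambda_{\iota(v)}-1}{d(v)-1}\prod_{t=1}^{j}\bigl(\lambda_{\iota(t)}-1\bigr),
\end{displaymath}
where $\iota$ runs over the injective maps from $B\sqcup[j]$ to $[k]$.

\begin{theorem}\label{thm:numbers}
	Let $g\geq 1$, and let $\lambda_{1},\ldots,\lambda_{k}$ be positive integers with sum $n$. Then
	\begin{equation}\label{eq:numbers}
		N_{g}(\lambda)=\frac{n!}{\aut(\lambda)}\sum_{(\alpha,B)}\frac{1}{2e}\sum_{j=a}^{k-b}\binom{j-a+e-2}{e-2}\frac{S_{B,j}(\lambda)}{(n-k+b+j-1)!},
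	\end{equation}
	where the outer sum is over all coloured schemes of genus $g$.
\end{theorem}
\begin{proof}
	By Proposition~\ref{prop:positive} and Lemma~\ref{lem:lagrange}, the total weight of the partitions of $[n]$ of genus $g$ is
	\begin{displaymath}
		n\coef{y^{n}}\sum_{(\alpha,B)}\frac{1}{2e}\sum_{j\geq a}\binom{j-a+e-2}{e-2}\,Y_{2}^{j}\,\varphi^{n-1}\prod_{v\in B}Y_{d(v)}.
	\end{displaymath}
	Differentiating with respect to $x_{\lambda_{1}},\ldots,x_{\lambda_{k}}$ and then setting all $x_{i}$ equal to $0$ yields $\aut(\lambda)N_{g}(\lambda)$. Each $Y_{d}$ is a linear form in the $x_{i}$, so each of the $b+j$ factors of this kind must receive exactly one derivative. This produces $S_{B,j}(\lambda)$. The other $k-b-j$ derivatives act on $\varphi^{n-1}$, and produce $(n-1)!/(n-k+b+j-1)!$.
\end{proof}

Our second step removes the dependence on $a$. A \defn{piece} is a connected graph with a cyclic order of the half-edges at each vertex, in which some half-edges are unpaired; these are called \defn{legs} and are labelled. We require that all degrees, counting legs, are at least $3$, and that every boundary component of the thickened graph contains a leg. The \defn{shape} of a piece consists of the number of edges minus the number of vertices, together with the cyclic sequences of legs along the boundary components. There are finitely many pieces of each shape. The shape of a single vertex with $d\geq 3$ legs and no edges is called a \defn{$d$-disc}. For discs, the next lemma is the familiar computation of the Euler characteristic of the associahedron.

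\begin{lemma}\label{lem:pieces}
	The sum of $(-1)^{\#\mathrm{edges}}$ over all pieces of a given shape equals $(-1)^{d-1}$ if the shape is a $d$-disc, and $0$ if it is not a disc.
\end{lemma}
\begin{proof}
	We use induction on the number of legs. The $3$-disc has only one piece, so we may exclude it. Fix a leg $h$, and let $v$ be the vertex at $h$.

	If $v$ has the cyclic order $(h,h_{1},\ldots,h_{r})$ with $r\geq 3$, we split it into two vertices $(h,h_{1},h')$ and $(h'',h_{2},\ldots,h_{r})$, joined by a new edge $\{h',h''\}$. If $v=(h,h_{1},h_{2})$ and $h_{2}$ is not a leg, we contract the edge at $h_{2}$. This edge is not a loop, because the loop $\{h_{1},h_{2}\}$ would enclose a boundary component without legs. The two operations are mutually inverse, preserve the shape, and change the sign.

	The pieces that remain have $v=(h,h_{1},h_{2})$, where $h_{2}$ is a leg. Then $h_{2}$ is the neighbour of $h$, in a fixed direction, on its boundary component. If $h$ is the only leg on this component, then no piece remains and the sum is $0$. Otherwise $h_{1}$ belongs to an edge, since we have excluded the $3$-disc. We delete $v$ and turn the other half of this edge into a leg. This is a sign-changing bijection onto the pieces of the shape in which $h$ and $h_{2}$ are fused into one leg. That shape is a $(d-1)$-disc if and only if the original shape is a $d$-disc, and the claim follows.
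\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $P\defs 1/(1-Y_{2})$, so that $Y_{2}/(1-Y_{2})=P-1$. Expanding the powers of $P-1$ in \eqref{eq:positive}, we obtain
	\begin{displaymath}
		\Phi_{g}=\sum_{(\alpha,B,T)}\frac{(-1)^{\lvert T\rvert}}{2e}\,P^{e-\lvert T\rvert}\prod_{v\in B}Y_{d(v)},
	\end{displaymath}
	where $T$ is a set of edges with no end in $B$. The terms in which $T$ contains all edges add up to a constant. In the other terms, re-rooting allows us to assume that side $1$ does not belong to an edge of $T$, provided that we replace $1/(2e)$ by $1/\bigl(2(e-\lvert T\rvert)\bigr)$.

	Consider the components of the graph formed by the white vertices and the edges in $T$. We regard the half-edges outside $T$ as their legs, labelled in the order in which the corresponding sides occur along the polygon. A boundary component without legs would be the boundary of the whole polygon, which is impossible since some edge is not in $T$. So the components are pieces.

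	Now replace one piece by another of the same shape. The sides outside $T$ still follow each other in the same order, and every other side lies on a boundary component that contains a leg. Hence the result again comes from a single polygon, and the vertices in $B$ are still ordered. The genus and the number $e-\lvert T\rvert$ are also unchanged.

	We group together the triples that are related by such replacements. The sum over one group factors over the pieces. By Lemma~\ref{lem:pieces}, it vanishes unless all shapes are discs, and in that case the group contains exactly one triple with $T=\emptyset$. Therefore
	\begin{displaymath}
		\Phi_{g}=\mathrm{const}+\sum_{(\alpha,B)}\frac{P^{e}}{2e}\prod_{v\notin B}(-1)^{d(v)-1}\prod_{v\in B}Y_{d(v)}.
	\end{displaymath}
	When we sum over $B$, each ordered vertex receives the factor $(-1)^{d(v)-1}+Y_{d(v)}$. We insert \eqref{eq:Y} and $P=-1/(y^{2}X')$, and use $\sum_{v}d(v)=2e$. This shows that $\Phi_{g}-\Psi_{g}$ is constant.

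	Finally, put $z=1/u$ in \eqref{eq:positive} and differentiate to get $W_{g}(u)=-\frac{d}{du}\Phi_{g}\bigl(f(1/u)\bigr)$. The substitution $u=X(y)$ turns $f(1/u)$ into $y$, and the theorem follows.
\end{proof}

\begin{example}
	The schemes of genus $1$ are $(1\;3)(2\;4)$ and $(1\;4)(2\;5)(3\;6)$, and they have no ordered vertices. Hence
	\begin{displaymath}
		-\Psi_{1}=\frac{1}{4y^{4}X'^{2}}+\frac{1}{6y^{6}X'^{3}},\qquad
		N_{1}(\lambda)=\frac{n!}{12\aut(\lambda)}\sum_{j=2}^{k}\frac{(2j-1)\,S_{\emptyset,j}(\lambda)}{(n-k+j-1)!}.
	\end{displaymath}
	For instance, $N_{1}(3,3,3)=102$. In genus $2$, the $21$ schemes with one vertex and the $105$ cubic schemes contribute
	\begin{displaymath}
		\frac{21}{8y^{8}X'^{4}}\qquad\text{and}\qquad\frac{35X''^{2}}{24y^{12}X'^{9}}
	\end{displaymath}
	to $-\Psi_{2}$. These expressions agree with \cite[Proposition~4.1]{hock}.
\end{example}

Two structural consequences follow. The first extends to all genera what Hock observed for $g\leq 2$.

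\begin{corollary}\label{cor:structure}
	For $g\geq 1$, the series $\Psi_{g}$ is a polynomial in $1/y$, $1/X'$, and the derivatives $X^{(r)}$ with $2\leq r\leq 2g-1$. If the $x_{i}$ are specialised so that $X$ is a rational function, then $W_{g}$ is algebraic, and $W_{g}\bigl(X(y)\bigr)$ is a rational function with a pole of order exactly $6g-1$ at each simple zero of $X'$.
\end{corollary}
\begin{proof}
	By Lemma~\ref{lem:trisection}, ordered vertices have degree at most $2g$. The highest power of $1/X'$ comes from the cubic schemes, which together contribute
	\begin{displaymath}
		-\frac{c_{g}}{12g-6}\,\frac{(X''/2)^{2g-2}}{y^{6g}X'^{\,6g-3}}
	\end{displaymath}
	to $\Psi_{g}$. All claims now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:polynomial}
	For fixed $g,k\geq 1$, the quantity $\aut(\lambda)N_{g}(\lambda)/n$ is a symmetric polynomial in $\lambda_{1},\ldots,\lambda_{k}$ of degree at most $k+2g-2$.
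\end{corollary}
\begin{proof}
	In \eqref{eq:numbers}, the quotient $(n-1)!/(n-k+b+j-1)!$ is a polynomial in $n$ of degree $k-b-j$. By Lemma~\ref{lem:trisection}, the degree of $S_{B,j}$ is at most $b+j+2g-2$.
\end{proof}

\section{Asymptotic enumeration}\label{sec:asymptotic}

Throughout this section, some $\lambda_{i}$ is at least $2$, and
\begin{displaymath}
	D\defs n-k=\sum_{i}(\lambda_{i}-1),\qquad V\defs\sum_{i}\lambda_{i}(\lambda_{i}-1),\qquad L\defs\max_{i}\lambda_{i}.
\end{displaymath}

\begin{theorem}\label{thm:asymptotic}
	If $g\geq 1$ and $\lambda$ vary in such a way that $g^{3}L^{2}/V\to 0$, then
	\begin{displaymath}
		N_{g}(\lambda)\sim\frac{n!}{\aut(\lambda)\,(n-k+1)!}\cdot\frac{1}{g!}\left(\frac{D^{4}}{6V}\right)^{g}.
	\end{displaymath}
\end{theorem}

As for maps of fixed genus~\cite{cms,chapuy1}, the cubic schemes dominate. The inner sum in \eqref{eq:numbers} turns out to be a birthday problem with unequal probabilities, compare \cite{camarri}. We prove the estimates that we need, since they must be uniform in $g$. Let
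\begin{displaymath}
	J\defs\frac{D}{\sqrt{V}},\qquad\beta\defs\frac{V}{2D},\qquad\mu\defs\frac{L}{D},\qquad\varepsilon\defs\frac{g^{3/2}L}{\sqrt{V}}=g^{3/2}J\mu.
\end{displaymath}
All estimates refer to $\varepsilon\to 0$ and are uniform in the other parameters. From $2D\leq V\leq LD$ we get $1\leq\beta\leq L$ and $J^{-2}\leq\mu$. Thus $1/J\leq J\mu\leq\varepsilon$, so that $J$ and $D\geq J^{2}$ tend to infinity. With $K\defs\varepsilon^{-1/4}$ and $R\defs\lceil K\sqrt{g}\,J\rceil$, we have
\begin{equation}\label{eq:small}
	g/R\to 0,\qquad gR\mu\to 0,\qquad R^{3}\mu/J^{2}\to 0.
\end{equation}

Let $I_{1},I_{2},\ldots$ be independent random elements of $[k]$ which take the value $i$ with probability $p_{i}\defs(\lambda_{i}-1)/D\leq\mu$. Let $q_{r}$ be the probability that $I_{1},\ldots,I_{r}$ are distinct. Given that they are distinct, let $\theta_{i}(r)$ be the probability that $i$ is among them. Finally, put
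\begin{displaymath}
	\rho_{r}\defs\prod_{t=0}^{r-1}\left(1+\frac{t}{D}\right)^{-1},\qquad Q_{r}\defs\rho_{r}q_{r},\qquad Z_{e}\defs\sum_{t\geq 0}\binom{t+e-2}{e-2}Q_{t}.
\end{displaymath}

\begin{lemma}\label{lem:birthday}
	For $r\leq 2R$, we have $\theta_{i}(r)\leq 2r\mu$ and $Q_{r}\sim\exp\bigl(-r^{2}/(2J^{2})\bigr)$. For $2g\leq e\leq 6g-3$, both $Z_{e}$ and its partial sum over $t\leq R$ are asymptotic to
	\begin{equation}\label{eq:Z}
		J^{e-1}\,\frac{2^{(e-3)/2}\,\Gamma\bigl((e-1)/2\bigr)}{(e-2)!}.
	\end{equation}
\end{lemma}
\begin{proof}
	We have
	\begin{displaymath}
		\frac{q_{r+1}}{q_{r}}=1-\sum_{i}p_{i}\theta_{i}(r)\geq 1-r\mu,\qquad\theta_{i}(r)\,q_{r}=rp_{i}\,q_{r-1}\bigl(1-\theta_{i}(r-1)\bigr).
	\end{displaymath}
	For $r\leq 2R$, these relations give first $\theta_{i}(r)\leq 2r\mu$, and then $\theta_{i}(r)=rp_{i}\bigl(1+O(r\mu)\bigr)$. Since $\sum_{i}p_{i}^{2}+1/D=J^{-2}$ and $1/D\leq\mu$, it follows that
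	\begin{displaymath}
		\log\frac{Q_{r+1}}{Q_{r}}=-\frac{r}{J^{2}}\bigl(1+O(r\mu)\bigr).
	\end{displaymath}
	Summing and using \eqref{eq:small}, we obtain the estimate for $Q_{r}$. In particular, $Q_{t+c}\sim Q_{t}$ for $t\leq R$ and $0\leq c\leq 6g$.

	Next, let $\psi(u)\defs u^{e-2}\exp(-u^{2}/2)$ for $u\geq 0$. This function is unimodal, and it attains its maximum $M$ at $\sqrt{e-2}$. To the right of this point, $(\log\psi)''$ lies between $-2$ and $-1$. Hence $\int_{0}^{\infty}\psi\geq M/2$ and $\int_{K\sqrt{g}}^{\infty}\psi=o(M)$. Moreover, the sum of $\psi(t/J)$ over an interval of integers differs from the corresponding integral by $O(M)$. Now
	\begin{displaymath}
		t^{e-2}\leq(e-2)!\binom{t+e-2}{e-2}\leq(t+e)^{e-2},
	\end{displaymath}
	and $Q_{t}\sim Q_{t+e}$ for $t\leq R$. So the partial sum is asymptotic to $J^{e-1}\int_{0}^{\infty}\psi/(e-2)!$, which equals \eqref{eq:Z}.

	For the tail, observe that $Q_{r+s}\leq Q_{r}Q_{s}$ and that eventually $Q_{R}\leq\exp(-K^{2}g/3)$. For $m\geq 1$ and $mR\leq t<(m+1)R$, we thus have $Q_{t}\leq\exp(-mK^{2}g/3)$ and $t+e\leq 3mR$. Since $M\geq\psi(\sqrt{g})$, the ratio of the tail to \eqref{eq:Z} is at most
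	\begin{displaymath}
		4K\sqrt{g}\,\exp(g/2)\sum_{m\geq 1}\Bigl((6mK)^{6}\exp(-mK^{2}/3)\Bigr)^{g}.
	\end{displaymath}
	This tends to $0$ as $K\to\infty$, uniformly in $g\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
	For $\lambda_{i}\geq 2$, put $h_{d}(i)\defs\binom{\lambda_{i}-1}{d-1}/(\lambda_{i}-1)$. Then $h_{3}(i)=(\lambda_{i}-2)/2$, so that $\EE\,h_{3}(I_{1})=\beta-1$. For $d\geq 3$ we also have $h_{d}\leq L^{d-3}h_{3}$. If $B=\{v_{1},\ldots,v_{b}\}$, then dividing \eqref{eq:numbers} by \eqref{eq:kreweras} gives
	\begin{equation}\label{eq:ratio}
		\frac{N_{g}(\lambda)}{N_{0}(\lambda)}=D(D+1)\sum_{(\alpha,B)}\frac{U(\alpha,B)}{2e},
	\end{equation}
	where
	\begin{displaymath}
		U(\alpha,B)\defs\sum_{j\geq a}\binom{j-a+e-2}{e-2}\rho_{b+j}\,\EE\Bigl[\mathbf{1}_{\{I_{1},\ldots,I_{b+j}\text{ distinct}\}}\prod_{s=1}^{b}h_{d(v_{s})}(I_{s})\Bigr].
	\end{displaymath}

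	We start with an upper bound. We only require $I_{b+1},\ldots,I_{b+j}$ to be distinct, and use $\rho_{b+j}q_{j}\leq Q_{j-a}$. For a scheme $\alpha$ with $e=6g-3-t$ edges, Lemma~\ref{lem:trisection} then yields
	\begin{equation}\label{eq:upper}
		\sum_{B}U(\alpha,B)\leq Z_{e}\prod_{v\text{ ordered}}\bigl(1+L^{d(v)-3}(\beta-1)\bigr)\leq Z_{e}\,\beta^{2g-2}\left(\frac{L}{\beta}\right)^{t}.
	\end{equation}
	In the last step we bounded each factor by $\beta^{d(v)-2}(L/\beta)^{d(v)-3}$.

	We claim that \eqref{eq:upper} is asymptotically an equality if $\alpha$ is cubic. Restrict the sum defining $U(\alpha,B)$ to $j-a\leq R$. Given distinct values of $I_{1},\ldots,I_{b}$, the next $j$ variables are distinct and avoid these values with probability at least $q_{j}(1-2bj\mu)$, by Lemma~\ref{lem:birthday}. Since $a\leq 6g$ and $b\leq 2g$, it follows from \eqref{eq:small} that $bj\mu\to 0$, $\rho_{b+j}\sim\rho_{j}$, and $Q_{j}\sim Q_{j-a}$. Consequently,
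	\begin{displaymath}
		U(\alpha,B)\geq\bigl(1-o(1)\bigr)Z_{e}\,\EE\Bigl[\mathbf{1}_{\{I_{1},\ldots,I_{b}\text{ distinct}\}}\prod_{s=1}^{b}h_{3}(I_{s})\Bigr].
	\end{displaymath}
	Without the indicator, the expectation is $(\beta-1)^{b}$. For $b\geq 2$, the indicator lowers it by at most $\binom{b}{2}\mu L\beta(\beta-1)^{b-2}$, because $\sum_{i}p_{i}^{2}h_{3}(i)^{2}\leq\mu L\beta$. Summing over the subsets $B$ of the $2g-2$ ordered vertices, we get at least
	\begin{displaymath}
		\beta^{2g-2}\left(1-\binom{2g-2}{2}\frac{\mu L}{\beta}\right)=\beta^{2g-2}\bigl(1-O(\varepsilon^{2})\bigr).
	\end{displaymath}
	This proves the claim. By \eqref{eq:cubic} and \eqref{eq:Z}, the contribution of the cubic schemes to \eqref{eq:ratio} is therefore asymptotic to
	\begin{equation}\label{eq:dominant}
		D^{2}\,\frac{c_{g}}{12g-6}\,\beta^{2g-2}J^{6g-4}\,\frac{2^{3g-3}(3g-3)!}{(6g-5)!}=\frac{1}{g!}\left(\frac{D^{4}}{6V}\right)^{g}.
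	\end{equation}

	Now let $t\geq 1$. By splitting vertices, we see that every scheme with $e=6g-3-t$ edges arises from a cubic scheme by contracting $t$ edges, none of which contains side $1$. So there are at most $c_{g}(6g)^{t}/t!$ such schemes. For each of them, we have $1/(2e)\leq 3/(12g-6)$. By \eqref{eq:Z}, there is an absolute constant $c$ with $Z_{e}\leq(c\sqrt{g}/J)^{t}Z_{6g-3}$. In view of \eqref{eq:upper} and $L/(J\beta)=2L/\sqrt{V}$, the ratio of the total non-cubic contribution to \eqref{eq:dominant} is
	\begin{displaymath}
		O\Biggl(\sum_{t\geq 1}\frac{(12c\varepsilon)^{t}}{t!}\Biggr)=O(\varepsilon).\qedhere
	\end{displaymath}
\end{proof}

For blocks of equal size, we obtain the following higher genus counterpart of the Fuss--Catalan numbers.

\begin{corollary}\label{cor:uniform}
	Let $k\to\infty$ and $g=o(k^{1/3})$. Uniformly in $p\geq 2$, the number of partitions of $[pk]$ of genus $g$ into blocks of size $p$ is asymptotic to
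	\begin{displaymath}
		\frac{1}{(p-1)k+1}\binom{pk}{k}\,\frac{1}{g!}\left(\frac{(p-1)^{3}k^{3}}{6p}\right)^{g}.
	\end{displaymath}
\end{corollary}
\begin{proof}
	Here $D=(p-1)k$ and $V=p(p-1)k$, so that $L^{2}/V\leq 2/k$.
\end{proof}

\section{Closed formulae in unbounded genus}\label{sec:closed}

We finish with two families for which the sum over schemes can be avoided. Let $k\geq 2$. A word $\mathbf{j}=(j_{1},\ldots,j_{n})$ which uses every letter of $[k]$ defines a partition $\pi_{\mathbf{j}}$ of $[n]$, whose blocks are the positions of equal letters. A partition with block sizes $\lambda$ comes from exactly $\aut(\lambda)$ words in which each letter $i$ occurs $\lambda_{i}$ times. For any word $\mathbf{j}$, we set $j_{n+1}\defs j_{1}$, call $i\in[n]$ a \defn{repetition} if $j_{i}=j_{i+1}$, and define
\begin{displaymath}
	\sigma_{\mathbf{j}}\defs(j_{1}\;j_{2})(j_{2}\;j_{3})\cdots(j_{n}\;j_{1}).
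\end{displaymath}
Here $(j\;j)$ is the identity, and the factors are applied from right to left. This permutation of $[k]$ fixes $j_{1}$.

\begin{lemma}\label{lem:words}
	If $\mathbf{j}$ uses every letter, then $\face(\pi_{\mathbf{j}})$ equals the number of repetitions plus the number of cycles of $\sigma_{\mathbf{j}}$ on $[k]\setminus\{j_{1}\}$.
\end{lemma}
\begin{proof}
	Write $\pi=\pi_{\mathbf{j}}$. The repetitions are the fixed points of $\pi^{-1}\gamma_{n}$. Place a token on each letter except $j_{1}$, and apply the factors $(j_{i}\;j_{i+1})$ for $i=n,n-1,\ldots,1$, repeating this sequence periodically. Just before step $i$, the empty place is $j_{i+1}$. If $i$ is not a repetition, then step $i$ moves a token from $j_{i}$ to $j_{i+1}$. This token stays there until we reach the cyclically preceding occurrence of the letter $j_{i+1}$, that is, until step $\pi^{-1}\gamma_{n}(i)$. Every token moves in each period, since all letters occur. Hence the periodic trajectories of the tokens correspond both to the cycles of $\sigma_{\mathbf{j}}$ on $[k]\setminus\{j_{1}\}$ and to the faces of length at least $2$.
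\end{proof}

Let $A$ be the $k\times k$ matrix with $A_{ii}=0$ and $A_{ij}=s_{i}$ for $i\neq j$, where $s_{1},\ldots,s_{k}$ are variables. By \eqref{eq:genus} we always have $2g\leq n-k$, and equality means that there is one face. Our proof of the next theorem detects long cycles by means of exterior powers. This device is known from weighted factorisations of a long cycle into transpositions, see \cite{burman,alon}.

\begin{theorem}\label{thm:one_face}
	If $k\geq 2$ and $n-k=2g$, then
	\begin{displaymath}
		N_{g}(\lambda)=\frac{n!}{\aut(\lambda)}\coef{s_{1}^{\lambda_{1}-1}\cdots s_{k}^{\lambda_{k}-1}}\det\frac{\sinh(A/2)}{A/2}.
	\end{displaymath}
\end{theorem}
\begin{proof}
	Let $\be_{1},\ldots,\be_{k}$ be the standard basis of $\mathbb{C}^{k}$. Let $\ell_{j}$ be the linear form that sums all coordinates except the $j$-th, and let $H_{j}$ be the space of vectors in $\ker\ell_{j}$ whose $j$-th coordinate is $0$. We define linear maps
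	\begin{displaymath}
		E_{j}\colon\Lambda^{r}H_{j}\to\Lambda^{r+1}\mathbb{C}^{k},\qquad F_{j}\colon\Lambda^{r+1}\mathbb{C}^{k}\to\Lambda^{r}H_{j}.
	\end{displaymath}
	The first is $E_{j}\omega\defs\be_{j}\wedge\omega$. The second is contraction with $\ell_{j}$, followed by setting $\be_{j}=0$. Then $E_{j}F_{j}$ is the derivation of the exterior algebra that extends $\mathbf{v}\mapsto\ell_{j}(\mathbf{v})\be_{j}$. Hence $\widehat{A}\defs\sum_{j}s_{j}E_{j}F_{j}$ is the derivation that extends $A$.

	Clearly $F_{j}E_{j}=0$. For $i\neq j$, write $\omega\in\Lambda^{r}H_{j}$ as $\omega_{0}+\be_{i}\wedge\omega_{1}$, where $\omega_{0}$ and $\omega_{1}$ involve neither $\be_{i}$ nor $\be_{j}$. On $H_{j}$, the form $\ell_{i}$ is the negative of the $i$-th coordinate. So contracting $\be_{j}\wedge\omega$ with $\ell_{i}$ gives $\omega+\be_{j}\wedge\omega_{1}$, and $F_{i}E_{j}\omega=\omega_{0}+\be_{j}\wedge\omega_{1}$. In other words, $F_{i}E_{j}$ acts as the transposition $(i\;j)$.

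	By cyclicity of the trace, we conclude for $n\geq 1$ that
	\begin{displaymath}
		\sum_{r\geq 0}(-1)^{r}\tr_{\Lambda^{r+1}\mathbb{C}^{k}}\bigl(E_{j_{1}}F_{j_{1}}\cdots E_{j_{n}}F_{j_{n}}\bigr)
		=\begin{cases}0, & \text{if $\mathbf{j}$ has a repetition},\\ \det_{H_{j_{1}}}(1-\sigma_{\mathbf{j}}), & \text{otherwise}.\end{cases}
	\end{displaymath}
	The determinant equals $k-1$ if $\sigma_{\mathbf{j}}$ has a single cycle on $[k]\setminus\{j_{1}\}$, and $0$ otherwise. A word without repetitions and with a single such cycle uses every letter. Indeed, it uses at least two letters, and for $k\geq 3$ an unused letter would be a fixed point. By Lemma~\ref{lem:words}, the expression above is thus $k-1$ if $\mathbf{j}$ uses every letter and $\pi_{\mathbf{j}}$ has one face, and it is $0$ in all other cases. Summing over all words, we find
	\begin{displaymath}
		(k-1)\sum_{\mathbf{j}\colon\face(\pi_{\mathbf{j}})=1}\frac{s_{j_{1}}\cdots s_{j_{n}}}{n!}
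		=-\sum_{r=0}^{k}(-1)^{r}\tr_{\Lambda^{r}\mathbb{C}^{k}}\exp\widehat{A}=-\det(1-\exp A).
	\end{displaymath}
	Since $\tr A=0$ and $\det A=(-1)^{k-1}(k-1)s_{1}\cdots s_{k}$, the right-hand side equals
	\begin{displaymath}
		(k-1)\,s_{1}\cdots s_{k}\det\frac{\sinh(A/2)}{A/2}.
	\end{displaymath}
	Comparing coefficients completes the proof.
\end{proof}

\begin{example}
	The determinant equals $\exp\bigl(\tr A^{2}/24-\tr A^{4}/2880+\cdots\bigr)$. For $k=4$, the coefficient of $s_{1}s_{2}s_{3}s_{4}$ is $1/48-1/120=1/80$. Hence $N_{2}(2,2,2,2)=8!/(4!\cdot 80)=21$, in accordance with \cite{harer}.
\end{example}

\begin{theorem}\label{thm:three}
	For $g\geq 0$ and $n=\lambda_{1}+\lambda_{2}+\lambda_{3}$, we have
	\begin{displaymath}
		N_{g}(\lambda_{1},\lambda_{2},\lambda_{3})=\frac{n}{\aut(\lambda)}\sum\frac{2^{r}\,(i+r-1)!}{i_{1}!\,i_{2}!\,i_{3}!\,r!}\prod_{t=1}^{3}\binom{\lambda_{t}-1}{i+r-i_{t}-1},
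	\end{displaymath}
	where $i=i_{1}+i_{2}+i_{3}$, and the sum is over all non-negative integers $i_{1},i_{2},i_{3},r$ with $2i+3r\in\{2g+3,2g+4\}$.
\end{theorem}
\begin{proof}
	Suppose that $\mathbf{j}$ uses all three letters and has $n-m$ repetitions, so that it consists of $m$ cyclic runs of equal letters. Then $\sigma_{\mathbf{j}}$ is a product of $m$ transpositions. It therefore has two cycles on $[3]\setminus\{j_{1}\}$ if $m$ is even, and one if $m$ is odd. By Lemma~\ref{lem:words} and \eqref{eq:genus}, the genus of $\pi_{\mathbf{j}}$ is $g$ if and only if $m\in\{2g+3,2g+4\}$.

	The words of length $m$ without repetitions have the generating function $\tr A^{m}$. We mark a run, rotate it to the front, and shrink each run to one letter. This shows that the number of words with $m$ runs and letter multiplicities $\lambda$ is
	\begin{displaymath}
		\frac{n}{m}\sum_{m_{1}+m_{2}+m_{3}=m}\Bigl(\coef{s_{1}^{m_{1}}s_{2}^{m_{2}}s_{3}^{m_{3}}}\tr A^{m}\Bigr)\prod_{t=1}^{3}\binom{\lambda_{t}-1}{m_{t}-1}.
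	\end{displaymath}
	It remains to expand
	\begin{displaymath}
		\sum_{m\geq 1}\frac{\tr A^{m}}{m}=-\log\det(1-A)=-\log\bigl(1-s_{2}s_{3}-s_{1}s_{3}-s_{1}s_{2}-2s_{1}s_{2}s_{3}\bigr)
	\end{displaymath}
	by the multinomial theorem.
\end{proof}

\begin{remark}
	For $\lambda=(3,3,3)$ and $g=1$, Theorem~\ref{thm:three} gives $102$, the value that we obtained from Theorem~\ref{thm:numbers}. If $n-k$ is odd, then every partition has at least two faces, and we do not know an analogue of Theorem~\ref{thm:one_face}. We also leave open whether the coefficients of the polynomial $\Psi_{g}$ satisfy a recurrence in $g$ that avoids listing schemes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alon} G.~Alon and G.~Kozma, \emph{The probability of long cycles in interchange processes}, Duke Math. J. \textbf{162} (2013), 1567--1585.

\bibitem{burman} Yu.~Burman and D.~Zvonkine, \emph{Cycle factorizations and 1-faced graph embeddings}, European J. Combin. \textbf{31} (2010), 129--144.

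\bibitem{camarri} M.~Camarri and J.~Pitman, \emph{Limit distributions and random trees derived from the birthday problem with unequal probabilities}, Electron. J. Probab. \textbf{5} (2000), Paper~2.

\bibitem{chapuy1} G.~Chapuy, \emph{The structure of unicellular maps, and a connection between maps of positive genus and planar labelled trees}, Probab. Theory Related Fields \textbf{147} (2010), 415--447.

\bibitem{chapuy2} G.~Chapuy, \emph{A new combinatorial identity for unicellular maps, via a direct bijective approach}, Adv. in Appl. Math. \textbf{47} (2011), 874--893.

\bibitem{cms} G.~Chapuy, M.~Marcus and G.~Schaeffer, \emph{A bijection for rooted maps on orientable surfaces}, SIAM J. Discrete Math. \textbf{23} (2009), 1587--1611.

\bibitem{coquereaux} R.~Coquereaux and J.-B.~Zuber, \emph{Counting partitions by genus: a compendium of results}, J. Integer Seq. \textbf{27} (2024); arXiv:2305.01100.

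\bibitem{cori1} R.~Cori and G.~Hetyei, \emph{Counting genus one partitions and permutations}, S\'em. Lothar. Combin. \textbf{70} (2013), Art.~B70e.

\bibitem{cori2} R.~Cori and G.~Hetyei, \emph{Counting partitions of a fixed genus}, Electron. J. Combin. \textbf{25}(4) (2018), Paper~4.26.

\bibitem{gessel} I.~M.~Gessel, \emph{Lagrange inversion}, J. Combin. Theory Ser. A \textbf{144} (2016), 212--249.

\bibitem{goupil} A.~Goupil and G.~Schaeffer, \emph{Factoring $n$-cycles and counting maps of given genus}, European J. Combin. \textbf{19} (1998), 819--834.

\bibitem{harer} J.~Harer and D.~Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986), 457--485.

\bibitem{hock} A.~Hock, \emph{Genus permutations and genus partitions}, Enumer. Comb. Appl. \textbf{5}(1) (2025), Art.~S2R5; arXiv:2306.16237.

\bibitem{kirillov} A.~Kirillov and I.~Kostov, \emph{A matrix model for higher-genus Fuss--Catalan numbers}, arXiv:2605.24237 (2026).

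\bibitem{km} C.~Krattenthaler and H.~M\"uhle, \emph{The rank enumeration of certain parabolic non-crossing partitions}, Algebr. Comb. \textbf{5} (2022), 437--468.

\bibitem{kreweras} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{walsh} T.~R.~S.~Walsh and A.~B.~Lehman, \emph{Counting rooted maps by genus.~I}, J. Combin. Theory Ser. B \textbf{13} (1972), 192--218.

\bibitem{zuber} J.-B.~Zuber, \emph{Counting partitions by genus. I. Genus 0 to 2}, Enumer. Comb. Appl. \textbf{4}(2) (2024), Art.~S2R13.

\end{thebibliography}

\end{document}
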